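\documentclass[a4paper,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbb M}
\newcommand{\Hh}{\mathbb H}
\newcommand{\Pp}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title[Clarkson--McCarthy type inequalities on forests]
{Clarkson--McCarthy type inequalities on forests: norm compression, several operators and the complex Hanner inequality}
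\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hanner's inequality compares combinations of two operators with the same
combinations of their Schatten norms. We prove a comparison of this kind for
any number of operators and every exponent $p\ge1$. If the matrices $\Gamma_e$
occupy a block pattern whose bipartite graph is a forest, then
$\|\sum_e\Gamma_e\otimes A_e\|_p\le\|\sum_e\|A_e\|_p\Gamma_e\|_p$ for all
$A_e\in S_p$ and $p\ge2$, and the reverse inequality holds for $1\le p\le2$.
When $p$ is not an even integer, forests are the only patterns with this
property. As a consequence we obtain the complex Hanner inequality for all
Schatten classes with $p\ge1$, and hence their exact modulus of complex
convexity for $1\le p\le2$. We also show that the theorem fails below one, and
that Hanner's inequality with three random signs fails in $S_p$ for
$1\le p<3$, $p\ne2$.
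\end{abstract}

\maketitle

\section{Introduction}

Let $S_p$ be the Schatten class of a Hilbert space, with
$\|A\|_p=(\Tr|A|^p)^{1/p}$. The uniform convexity of $S_p$ rests on the
Clarkson--McCarthy inequalities \cite{McC67}, one form of which is
\begin{equation}\label{eq:CM}
\|A+B\|_p^p+\|A-B\|_p^p\le2\bigl(\|A\|_p^p+\|B\|_p^p\bigr),
\qquad 1\le p\le2.
\end{equation}
The optimal estimate in the other direction is Hanner's inequality
\cite{Han56},
\begin{equation}\label{eq:Hanner}
\|A+B\|_p^p+\|A-B\|_p^p\ge
\bigl(\|A\|_p+\|B\|_p\bigr)^p+\bigl|\|A\|_p-\|B\|_p\bigr|^p,
\qquad 1\le p\le2,
\end{equation}
which changes direction for $p\ge2$. Ball, Carlen and Lieb \cite{BCL94}
conjectured \eqref{eq:Hanner} for $S_p$ and proved it for $p\le4/3$ and
$p\ge4$. Hein\"avaara \cite{Hei25} settled the full range by embedding the real
span of two operators isometrically into $L_p$. Such an embedding does not exist
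in general for three operators \cite{Hei24}.

Zhang \cite{Zha26} recently studied two neighbouring subjects:
Clarkson--McCarthy inequalities for several operators, and norm compression for
block matrices. Hanner's inequality and norm compression are both instances of
\begin{equation}\label{eq:main}
\Bigl\|\sum_{e\in E}\Gamma_e\otimes A_e\Bigr\|_p
\le\Bigl\|\sum_{e\in E}\|A_e\|_p\,\Gamma_e\Bigr\|_p,
\qquad p\ge2,
\end{equation}
and of its reverse for $p\le2$, where the $\Gamma_e$ are fixed matrices. The
coefficients $\diag(1,1)$ and $\diag(1,-1)$ give Hanner's inequality, while
matrix units give norm compression. Whenever \eqref{eq:main} holds it is optimal
for all prescribed values of the norms $\|A_e\|_p$, because equality occurs for
nonnegative multiples of a single operator. We determine the block patterns on
which it holds for all coefficients.

\subsection{Norm compression on forests}

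Write $\M_{m,n}$ for the complex $m\times n$ matrices, and $\M_d$, $\Hh_d$,
$\Pp_d$ for the square, Hermitian and positive semidefinite matrices of order
$d$. Split $\C^m=\bigoplus_{i\in I}\C^{m_i}$ and
$\C^n=\bigoplus_{j\in J}\C^{n_j}$. A \emph{pattern} is a set
$E\subset I\times J$, viewed as a bipartite graph on the rows $I$ and the
columns $J$. A family $(\Gamma_e)_{e\in E}$ in $\M_{m,n}$ is \emph{adapted} to
$E$ if each $\Gamma_{(i,j)}$ vanishes outside the block $(i,j)$. We use the same
symbol for this matrix and for its block $(i,j)$.

\begin{thm}\label{thm:main}
Let $E$ be a finite forest, let $(\Gamma_e)$ be adapted to $E$, and let
$A_e\in S_p$ for $e\in E$. Then \eqref{eq:main} holds for $2\le p<\infty$, and
the reverse inequality holds for $1\le p\le2$.
\end{thm}

In particular, suppose that the nonzero blocks of a block matrix $[A_{ij}]$
form a forest, as they do for a block bidiagonal matrix of any size. Then
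\[
\bigl\|[A_{ij}]\bigr\|_p\le\bigl\|[\,\|A_{ij}\|_p\,]\bigr\|_p\quad(p\ge2),
\qquad
\bigl\|[A_{ij}]\bigr\|_p\ge\bigl\|[\,\|A_{ij}\|_p\,]\bigr\|_p\quad(1\le p\le2).
\]

Earlier compression inequalities of this exact form involve very few block rows.
King \cite{Kin03a} treated positive $2\times2$ block matrices, and Zhang
\cite{Zha26} extended his result to $0<p<1$. Audenaert \cite{Aud08} proved
compression for two block rows when $p\ge4$, and conjectured it for all $p\ge1$.
Positive $3\times3$ block matrices are studied in \cite{VO26}.

The work closest to Theorem~\ref{thm:main} is that of Fang
\cite[Theorem~3]{Fan26}. He proved compression for triangular $2\times2$ block
matrices, that is, for a path with three edges, when $p\ge2$. See \cite{OAI26}
for related entropy inequalities. For a star and $p\ge2$,
Theorem~\ref{thm:main} is the consequence of the Lieb--Thirring inequality that
King \cite{Kin03b} used for entanglement breaking channels.

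The hypothesis on the pattern cannot be weakened.

\begin{prop}\label{prop:cycle}
Suppose that $p\ge1$ is not an even integer and that $E$ contains a cycle. Then
the conclusion of Theorem~\ref{thm:main} fails for some adapted family and some
scalars $A_e$.
\end{prop}

Particular coefficients on a pattern with cycles may still satisfy
\eqref{eq:main}. Audenaert's conjecture is of this kind, and we do not treat it.

\subsection{The complex Hanner inequality}

In complex convexity the signs in \eqref{eq:Hanner} are replaced by the circle
$\T$ with its normalized measure $dz$; see Davis, Garling and Tomczak-Jaegermann
\cite{DGT84}, where Haagerup's estimate for the trace class also appears. For
functions, Jenkins and Tkocz \cite{JT22} proved a Hanner inequality of this type
when $p\ge2$. For operators, the method of \cite{Hei25} does not apply directly,
since the operators $A+zB$ span a real space of dimension three. Long paths in
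Theorem~\ref{thm:main} give the full result.

\begin{thm}\label{thm:complex}
Let $A,B\in S_p$. For $1\le p\le2$,
\begin{equation}\label{eq:complex}
\int_\T\|A+zB\|_p^p\,dz\ge\int_\T\bigl|\|A\|_p+z\|B\|_p\bigr|^p\,dz .
\end{equation}
More generally, for all $\Gamma,\Gamma'\in\M_{m,n}$,
\begin{equation}\label{eq:complex-coeff}
\int_\T\|\Gamma\otimes A+z\Gamma'\otimes B\|_p^p\,dz\ge
\int_\T\bigl\|\|A\|_p\Gamma+z\|B\|_p\Gamma'\bigr\|_p^p\,dz .
\end{equation}
Both inequalities are reversed for $2\le p<\infty$.
\end{thm}

Thus, for $1\le p\le2$, the least value of $\int_\T\|A+zB\|_p^p\,dz$ subject to
$\|A\|_p=1$ and $\|B\|_p=t$ is $\int_\T|1+tz|^p\,dz$. In this sense $S_p$ has
exactly the modulus of complex convexity of the scalar field.

Zhang \cite{Zha26} showed that \eqref{eq:Hanner} has no fixed direction below
one. The same is true of the complex inequality, so the range of exponents in
both theorems is optimal.

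\begin{prop}\label{prop:below}
For every $0<p<1$, both \eqref{eq:complex} and its reverse fail in $\M_2$.
\end{prop}

\subsection{Random signs and completely positive maps}

For functions, Schechtman \cite{Sch95} extended Hanner's inequality in another
direction. With independent random signs $\varepsilon_k$ and $p\ge3$, he proved
\begin{equation}\label{eq:signs}
\E\Bigl\|\sum_k\varepsilon_kA_k\Bigr\|_p^p\le
\E\Bigl|\sum_k\varepsilon_k\|A_k\|_p\Bigr|^p .
\end{equation}
In contrast to Theorem~\ref{thm:main}, this extension cannot hold for operators
in the whole range of exponents.

\begin{prop}\label{prop:signs}
There are three multiples of unitaries in $\M_2$ that violate \eqref{eq:signs}
if $2<p<3$, and violate its reverse if $1\le p<2$.
\end{prop}

We have not been able to decide whether \eqref{eq:signs} holds for arbitrary
operators and all $p\ge3$. It does hold for multiples of unitaries; see
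Remark~\ref{rem:unitary}.

Finally, for a completely positive map $\mathcal E$ between matrix algebras, let
$\nu_r(\mathcal E)$ be the maximum of $\|\mathcal E(\xi\xi^*)\|_r$ over unit
vectors $\xi$.

\begin{cor}\label{cor:channel}
Let $(\Gamma_e)$ be adapted to a forest $E=E_1\sqcup\dots\sqcup E_k$. Put
$K_l=\sum_{e\in E_l}\Gamma_e$, and define $\mathcal E:\M_k\to\M_m$ by
$\mathcal E(\rho)=\sum_{l,l'}\rho_{ll'}K_lK_{l'}^*$. Then
$\nu_r(\mathcal E\otimes\mathcal F)=\nu_r(\mathcal E)\nu_r(\mathcal F)$ for every
completely positive map $\mathcal F$ and every $r\ge1$.
\end{cor}

The generalized amplitude damping channels of \cite{Fan26,OAI26} arise from a
path with four edges.

The proof of Theorem~\ref{thm:main} is variational. On a forest all the $A_e$ can
be made positive. We take an almost extremal family, couple it with a negative
multiple of another copy of itself, and average the second variation over the
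multiple. For a suitable power weight, the contribution of every positive block
vanishes, while the contribution of the whole matrix has a fixed sign. This
forces the polar part of the whole matrix to be asymptotically scalar. From this
we deduce that the $A_e$ are asymptotically proportional.

\medskip
\noindent\textbf{Organization of this paper.}
Section~\ref{sec:rigidity} contains the variational argument, which makes no
reference to graphs. Theorem~\ref{thm:main} is deduced from it in
Section~\ref{sec:main}. Theorem~\ref{thm:complex} and
Corollary~\ref{cor:channel} follow in Section~\ref{sec:consequences}, and the
three propositions in Section~\ref{sec:counter}.

\section{Rigidity of almost extremal matrices}\label{sec:rigidity}

For $r>1$ put $\psi_r(x)=|x|^{r-1}\sgn x$, and write $x_\pm=\max\{\pm x,0\}$.
Throughout this section
\[
1<q<2,\qquad \alpha=\frac{q-1}2,\qquad \psi=\psi_q .
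\]
Let $X,Y\in\Hh_d$ have orthonormal eigenbases $(u_k)$, $(v_l)$ and eigenvalues
$(x_k)$, $(y_l)$. For a function $f$ on $\R^2$ set
\[
\langle f\rangle_{X,Y}=\sum_{k,l}f(x_k,y_l)\,|\langle u_k,v_l\rangle|^2 .
\]
These overlap weights are a standard device; see \cite{NS09,KM26}. If
$f(x,y)=g(x)h(y)$, then $\langle f\rangle_{X,Y}=\Tr g(X)h(Y)$.

\subsection{Two variation formulas}

Define
\[
\kappa(x,y)=\frac{y^2\psi(x)-x|y|^q}{x+y}\quad(x+y\ne0),
\qquad \kappa(-y,y)=(q-2)|y|^q,
\]
and, for $\theta\in\R$,
\[
\mathcal T_\theta(X,Y)=
\begin{pmatrix}X-\theta^2Y&-\theta Y\\-\theta Y&-Y\end{pmatrix}.
\]
It is essential that the error terms below do not depend on the dimension.

\begin{lem}\label{lem:variation}
Let $X,Y\in\Hh_d$, $t\in\R$ and $\theta^2\le1/2$. Then
\begin{equation}\label{eq:first}
0\le\|X+tY\|_q^q-\|X\|_q^q-qt\Tr\psi(X)Y\le2|t|^q\|Y\|_q^q,
\end{equation}
and
\begin{equation}\label{eq:second}
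\|\mathcal T_\theta(X,Y)\|_q^q=\|X\|_q^q+\|Y\|_q^q
+q\theta^2\bigl(\langle\kappa\rangle_{X,Y}+\|Y\|_q^q-\Tr\psi(X)Y\bigr)+\mathrm{Err},
\end{equation}
where $|\mathrm{Err}|\le q\theta^4\|Y\|_q^q$.
\end{lem}

\begin{proof}
The middle expression in \eqref{eq:first} is nonnegative by convexity. By
\eqref{eq:CM}, its values at $t$ and $-t$ add up to at most $2|t|^q\|Y\|_q^q$.
This proves \eqref{eq:first}.

For \eqref{eq:second} we use the classical formulas
\begin{equation}\label{eq:integrals}
|x|^q=\gamma\int_0^\infty\log\Bigl(1+\frac{x^2}{s^2}\Bigr)s^{q-1}\,ds,
\qquad
q|x|^q=2\gamma\int_0^\infty\frac{x^2}{x^2+s^2}\,s^{q-1}\,ds,
\end{equation}
where $\gamma>0$ depends only on $q$. The first follows by scaling, and the
second by differentiating the first.

Write $\mathcal T_\theta=\mathcal T_\theta(X,Y)$ and $z=is$. The Schur complement
of $-Y-z$ in $\mathcal T_\theta-z$ is $X-z-\theta^2zY(Y+z)^{-1}$. Hence
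\[
\frac{\det(\mathcal T_\theta-z)}{\det(\mathcal T_0-z)}=\det(I-\theta^2M_s),
\qquad M_s=z(X-z)^{-1}\,Y(Y+z)^{-1},
\]
and \eqref{eq:integrals} gives
\[
\|\mathcal T_\theta\|_q^q-\|X\|_q^q-\|Y\|_q^q
=2\gamma\int_0^\infty\log|\det(I-\theta^2M_s)|\,s^{q-1}\,ds .
\]
We have $\|M_s\|_\infty\le1$ and $\|M_s\|_2^2\le\Tr Y^2(Y^2+s^2)^{-1}$. Apply the
bound $|\log(1-w)+w|\le|w|^2$, valid for $|w|\le1/2$, to the eigenvalues of
$\theta^2M_s$. By Schur's inequality $\sum_j|\lambda_j(M_s)|^2\le\|M_s\|_2^2$,
\[
\bigl|\log|\det(I-\theta^2M_s)|+\theta^2\operatorname{Re}\Tr M_s\bigr|
\le\theta^4\Tr Y^2(Y^2+s^2)^{-1}.
\]
By \eqref{eq:integrals}, this error contributes at most $q\theta^4\|Y\|_q^q$.

It remains to compute the main term. We have
$-\operatorname{Re}\Tr M_s=\langle f_s\rangle_{X,Y}$, where
\[
f_s(x,y)=\frac{s^2y(y-x)}{(x^2+s^2)(y^2+s^2)}
=\frac y{x+y}\Bigl(\frac{y^2}{y^2+s^2}-\frac{x^2}{x^2+s^2}\Bigr).
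\]
For $x+y\ne0$, \eqref{eq:integrals} yields
\[
2\gamma\int_0^\infty f_s(x,y)\,s^{q-1}\,ds
=qy\,\frac{|y|^q-|x|^q}{x+y}
=q\bigl(\kappa(x,y)+|y|^q-y\psi(x)\bigr).
\]
The outer expressions also agree for $x+y=0$, by continuity in $x$ if $y\ne0$
and trivially if $y=0$. This proves \eqref{eq:second}.
\end{proof}

\subsection{A scalar identity}

The next lemma provides an average of dilates of $\kappa$ that vanishes whenever
$x$ and $y$ have the same sign.

\begin{lem}\label{lem:scalar}
For $x,y\in\R$ and $\mu>0$,
\begin{equation}\label{eq:domination}
|\kappa(x,\mu y)|\le\min\{\mu^q,\mu\}\bigl(|x|^q+|y|^q\bigr).
\end{equation}
Moreover, there is $C_q>0$ such that
\begin{equation}\label{eq:average}
\int_0^\infty\kappa(x,\mu y)\,\mu^{-2-\alpha}\,d\mu
=-C_q\bigl(x_+^\alpha y_-^{q-\alpha}+x_-^\alpha y_+^{q-\alpha}\bigr).
\end{equation}
\end{lem}

\begin{proof}
If $xy=0$, then $\kappa(x,y)=0$. Otherwise $\kappa(x,y)=|x|^qg_\pm(|y/x|)$, where
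the sign is that of $xy$ and
\[
g_\pm(r)=\frac{r^2-r^q}{1\pm r},\qquad g_-(1)=q-2 .
\]
Since $0<2-q<1$, we have
\[
|g_-(r)|=r^q\,\frac{1-r^{2-q}}{1-r}\le r^q\quad(r<1),
\qquad
|g_-(r)|=r\,\frac{1-r^{q-2}}{1-r^{-1}}\le r\quad(r>1).
\]
Also $|g_+|\le|g_-|$. Thus $|\kappa(x,y)|\le\min\{|y|^q,|y||x|^{q-1}\}$, which
gives \eqref{eq:domination}.

As $q=1+2\alpha$, the function $\min\{\mu^q,\mu\}\mu^{-2-\alpha}$ is integrable
on $(0,\infty)$. The substitution $r=\mu|y/x|$ turns the left side of
\eqref{eq:average} into
\[
|x|^\alpha|y|^{q-\alpha}\int_0^\infty\frac{r^{1-\alpha}-r^\alpha}{1\pm r}\,\frac{dr}r .
\]
With the plus sign, the substitution $r\mapsto1/r$ changes the sign of the
integral, so the integral is zero. With the minus sign, the integrand is
negative because $\alpha<1/2$.
\end{proof}

\subsection{The rigidity proposition}

Fix a real subspace $V\subset\Hh_N$, finitely many linear functionals
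$\ell_e:V\to\R$, and real numbers $c_e$. For $Z\in V\otimes\Hh_d$ put
\begin{equation}\label{eq:deficit}
Z_e=(\ell_e\otimes\mathrm{id})(Z)\in\Hh_d,\qquad
\cD(Z)=\|Z\|_q^q-\sum_ec_e\|Z_e\|_q^q .
\end{equation}
Each $Z_e$ is a fixed linear combination of the $d\times d$ blocks of $Z$. Hence
$\|Z_e\|_q\le C\|Z\|_q$ with $C$ independent of $d$. We write $\Tr_2$ for the
partial trace over $\C^d$.

\begin{prop}\label{prop:rigidity}
Assume that $\cD\ge0$ on $V\otimes\Hh_d$ for every $d$. Let $Z\in V\otimes\Hh_d$
and $R\in\Pp_d$ run through sequences, with $d$ allowed to vary, such that
\[
\|Z\|_q+\|R\|_q\ \text{ is bounded},\qquad
Z_e\ge0\ \text{ for all }e,\qquad \cD(Z)\to0 .
\]
For $0<s<q$ define
\[
P_\pm(s)=\Tr_2\bigl[Z_\pm^s(I_N\otimes R^{q-s})\bigr]\in\Pp_N .
\]
These matrices are bounded. If $P_\pm(s_0)\to P_\pm$ for some $s_0\in(0,q)$, then
$P_+P_-=0$.
\end{prop}

\begin{proof}
The letter $C$ denotes constants that are uniform along the sequence.

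\emph{Step 1: two copies on the same space.}
On $\C^N\otimes\C^d\otimes\C^d$, let $X=Z\otimes R$, and let $Y$ be obtained from
$X$ by exchanging the last two factors. Then $X,Y\in V\otimes\Hh_{d^2}$ are
bounded in $S_q$, and
\[
X_e=Z_e\otimes R\ge0,\qquad Y_e=R\otimes Z_e\ge0,\qquad
\cD(X)=\cD(Y)=\|R\|_q^q\,\cD(Z)\to0 .
\]
Put
\[
\Lambda(f)=\langle f\rangle_{X,Y}-\sum_ec_e\langle f\rangle_{X_e,Y_e}.
\]

\emph{Step 2: the two variations.}
Apply \eqref{eq:first} to $(X,Y)$ and to each $(X_e,Y_e)$. For every $t\in\R$,
\[
0\le\cD(X+tY)\le\cD(X)+qt\,\Lambda\bigl(\psi(x)y\bigr)+C|t|^q .
\]
Pass to the limit along the sequence, and then let $t\to0$ from both sides. Since
$q>1$, we obtain $\Lambda(\psi(x)y)\to0$.

Now fix $\mu>0$. We may regard $\mathcal T=\mathcal T_\theta(X,\mu Y)$ as an
element of $V\otimes\Hh_{2d^2}$, and then
$\mathcal T_e=\mathcal T_\theta(X_e,\mu Y_e)$. By \eqref{eq:second},
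\[
0\le\cD(\mathcal T)\le\cD(X)+(1+q\theta^2)\mu^q\cD(Y)
+q\theta^2\Bigl[\Lambda\bigl(\kappa(x,\mu y)\bigr)-\mu\Lambda\bigl(\psi(x)y\bigr)\Bigr]
+C\mu^q\theta^4 .
\]
Take the lower limit along the sequence, divide by $\theta^2$, and let
$\theta\to0$. This gives
\begin{equation}\label{eq:liminf}
\liminf\Lambda\bigl(\kappa(x,\mu y)\bigr)\ge0\qquad\text{for every }\mu>0 .
\end{equation}

\emph{Step 3: averaging over the scale.}
By \eqref{eq:domination}, $|\Lambda(\kappa(x,\mu y))|\le C\min\{\mu^q,\mu\}$.
Fatou's lemma and \eqref{eq:liminf} therefore give
\[
\liminf\int_0^\infty\Lambda\bigl(\kappa(x,\mu y)\bigr)\mu^{-2-\alpha}\,d\mu\ge0 .
\]
We evaluate the integral by \eqref{eq:average}. The pairs $(X_e,Y_e)$ contribute
nothing, because they are positive semidefinite. So the integral equals
\[
-C_q\bigl(\Tr X_+^\alpha Y_-^{q-\alpha}+\Tr X_-^\alpha Y_+^{q-\alpha}\bigr).
\]
Both traces are nonnegative, so both tend to zero. Now
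$X_+^\alpha=Z_+^\alpha\otimes R^\alpha$, and $Y_-^{q-\alpha}$ is
$Z_-^{q-\alpha}\otimes R^{q-\alpha}$ with the last two factors exchanged. Tracing
out these two factors, we find
\begin{equation}\label{eq:orthogonal}
\Tr\bigl[P_+(\alpha)P_-(q-\alpha)\bigr]=\Tr X_+^\alpha Y_-^{q-\alpha}\longrightarrow0 .
\end{equation}

\emph{Step 4: changing the exponent.}
Let $(z_k,u_k)$ and $(r_l,v_l)$ be the eigenpairs of $Z_\pm$ and $R$. For a unit
vector $\xi\in\C^N$,
\[
\langle\xi,P_\pm(s)\xi\rangle
=\sum_{k,l}z_k^s\,r_l^{q-s}\,|\langle u_k,\xi\otimes v_l\rangle|^2 .
\]
This is at most $\|Z\|_q^q+\|R\|_q^q$, and it is log-convex in $s\in(0,q)$ by
H\"older's inequality. Consequently, if it tends to zero for one $s\in(0,q)$,
then it does so for all of them.

Pass to a subsequence along which $P_+(\alpha)$ and $P_-(q-\alpha)$ converge. The
limits have the same kernels, and hence the same ranges, as $P_+$ and $P_-$
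respectively. By \eqref{eq:orthogonal}, these ranges are orthogonal.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Three auxiliary lemmas}

The first lemma is the familiar fact that a gauge field on a forest is trivial.

\begin{lem}\label{lem:gauge}
Let $(\Gamma_e)$ be adapted to a forest $E$, and let $A_e\in\M_d$. There are
$A_e'\in\Pp_d$ such that $A_e'$ has the singular values of $A_e$ and
$\sum_e\Gamma_e\otimes A_e'$ has those of $\sum_e\Gamma_e\otimes A_e$.
\end{lem}

\begin{proof}
We choose unitaries $U_i,V_j\in\M_d$ with $A_{(i,j)}':=U_iA_{(i,j)}V_j\ge0$ on
every edge. Assign the identity to one vertex of each component and move outward.
Each new vertex is joined by exactly one edge to the vertices already treated,
and the polar decomposition along that edge supplies its unitary. The two sums
differ by the unitary factors $\bigoplus_iI_{m_i}\otimes U_i$ and
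$\bigoplus_jI_{n_j}\otimes V_j$.
\end{proof}

The second is a standard consequence of complex interpolation.

\begin{lem}\label{lem:interpolation}
Let $p\ge1$, $S\in\Pp_d$ and $\Delta\in\Hh_d$, with $-CS\le\Delta\le CS$. Then
\[
\|\Delta\|_p^p\le C^{p-1}\bigl\|S^{(p-1)/2}\Delta S^{(p-1)/2}\bigr\|_1 .
\]
\end{lem}

\begin{proof}
Restrict to the range of $S$ and write $\Delta=S^{1/2}WS^{1/2}$, where
$\|W\|_\infty\le C$. The analytic function $\zeta\mapsto S^{p\zeta/2}WS^{p\zeta/2}$
has operator norm at most $C$ on the line $\operatorname{Re}\zeta=0$. On the line
$\operatorname{Re}\zeta=1$ its trace norm is
$\|S^{(p-1)/2}\Delta S^{(p-1)/2}\|_1$. Apply the three lines theorem for Schatten
norms at $\zeta=1/p$.
\end{proof}

For $T\in\M_{m,n}$ write
$\widehat T=\bigl(\begin{smallmatrix}0&T\\T^*&0\end{smallmatrix}\bigr)$. We call
an adapted family \emph{nondegenerate} if the following conditions hold.
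\begin{enumerate}
\item[(i)] $E$ is a tree with vertex set $I\sqcup J$, and every $\Gamma_e$ is
nonzero.
\item[(ii)] Every row $i$ is adjacent to a column $j(i)$ of degree one with
$\Gamma_{(i,j(i))}=I_{m_i}$.
\item[(iii)] $\Gamma_{(i,j)}\Gamma_{(i',j)}^*\ne0$ whenever $(i,j),(i',j)\in E$.
\end{enumerate}
For such a family, the polar part of $\sum_eb_e\Gamma_e$ determines the
coefficients up to a common factor.

\begin{lem}\label{lem:polar}
Let $(\Gamma_e)$ be nondegenerate. Put $b=\sum_eb_e\Gamma_e$ and
$h=\sum_eh_e\Gamma_e$, where $b_e>0$ and $h_e\in\R$. If
$\ker\widehat b\subset\ker\widehat h$ and $\widehat h$ commutes with
$\sgn\widehat b$, then $h_e/b_e$ does not depend on $e$.
\end{lem}

\begin{proof}
Since $\ker b\subset\ker h$, there is $D\in\M_m$ with $h=Db$. Comparing the block
columns $j(i)$ shows that $D=\bigoplus_it_iI_{m_i}$ with real $t_i$. Hence
$h_{(i,j)}=t_ib_{(i,j)}$ on every edge.

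By (ii), $bb^*$ is invertible, and $\sgn\widehat b=\widehat u$ with
$u=(bb^*)^{-1/2}b$. The upper left corner of the relation
$\widehat h\widehat u=\widehat u\widehat h$ reads $hu^*=uh^*$, that is,
\[
D(bb^*)^{1/2}=(bb^*)^{1/2}D .
\]
Thus $D$ commutes with $bb^*$. If two distinct rows $i,i'$ have a common
neighbour $j$, then $j$ is unique, and the $(i,i')$ block of $bb^*$ is
\[
b_{(i,j)}b_{(i',j)}\Gamma_{(i,j)}\Gamma_{(i',j)}^*\ne0 .
\]
Therefore $t_i=t_{i'}$. Since $E$ is connected, all the $t_i$ are equal.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: reductions.}
By finite-rank approximation we may assume that the $A_e$ are matrices. By
continuity in $p$ we may assume $1<p<\infty$ and $p\ne2$.

Add edges to make $E$ a spanning tree, and attach a new column to every row as in
(ii). If we put $A_e=0$ on the new edges, neither side of \eqref{eq:main}
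changes. Both sides are continuous in $(\Gamma_e)$ and $(A_e)$. So it suffices to
treat a nondegenerate family, with prescribed norms $\|A_e\|_p=a_e>0$.

Set $N=m+n$ and $G_e=\widehat\Gamma_e\in\Hh_N$. For Hermitian $A_e$ write
\[
X(A)=\sum_eG_e\otimes A_e,\qquad\text{so that}\qquad
\|X(A)\|_p^p=2\Bigl\|\sum_e\Gamma_e\otimes A_e\Bigr\|_p^p .
\]
For $t\in(0,\infty)^E$, consider all $A_e\in\Hh_d$ with $\|A_e\|_p^p=t_e$. Let
$\Phi_d(t)$ be the minimum of $\|X(A)\|_p^p$ over these families if $p<2$, and
the maximum if $p>2$. The sequence $\Phi_d(t)$ is bounded, and it is monotone
because we can pad with zeros. Let $\Phi(t)$ be its limit.

By Lemma~\ref{lem:gauge}, it suffices to prove that
\begin{equation}\label{eq:goal}
\Phi(t^0)=\Bigl\|\sum_ea_eG_e\Bigr\|_p^p,\qquad t^0=(a_e^p)_{e\in E}.
\end{equation}
The same lemma shows that $\Phi_d(t^0)$ is attained at a family with
$A_e\in\Pp_d$. Fix such a family $A$ for every $d$, and put $S=\sum_eA_e$. From
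now on, limits are taken as $d\to\infty$.

\emph{Step 2: a supporting functional.}
The function $\Phi$ is positively homogeneous of degree one. Taking direct sums
shows that it is subadditive if $p<2$ and superadditive if $p>2$. It is therefore
convex or concave, respectively, and has a linear supporting functional at $t^0$.
Thus there are $\lambda_e\in\R$ with $\Phi(t^0)=\sum_e\lambda_ea_e^p$ such that
\begin{equation}\label{eq:support}
\|X(B)\|_p^p\ge\sum_e\lambda_e\|B_e\|_p^p\quad(p<2),\qquad
\|X(B)\|_p^p\le\sum_e\lambda_e\|B_e\|_p^p\quad(p>2)
\end{equation}
for all Hermitian families $B$ of any order. By continuity, some of the $B_e$ may
be zero.

\emph{Step 3: the hypotheses of Proposition~\ref{prop:rigidity}.}
Suppose first that $p<2$. Take $q=p$, let $V$ be the real span of the linearly
independent matrices $G_e$, and let the $\ell_e$ be the coordinate functionals.
Put
\[
c_e=\lambda_e,\qquad Z=X(A),\qquad R=S,\qquad s_0=1 .
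\]
Then $\cD\ge0$ by \eqref{eq:support}. Moreover $Z_e=A_e\ge0$ and
$\cD(Z)=\Phi_d(t^0)-\Phi(t^0)\to0$.

Suppose now that $p>2$. Then \eqref{eq:support} gives
$\lambda_e\ge\|G_e\|_p^p>0$. Take
\[
q=\frac p{p-1},\qquad V=\Hh_N,\qquad \ell_e(v)=\Tr G_ev,\qquad c_e=\lambda_e^{1-q}.
\]
For any $Z\in\Hh_N\otimes\Hh_d$ we have $\Tr ZX(B)=\sum_e\Tr Z_eB_e$. Put
$L(Z)=\sum_ec_e\|Z_e\|_q^q$ and choose $B_e=c_e\psi_q(Z_e)$. Then
\[
\Tr ZX(B)=\sum_e\lambda_e\|B_e\|_p^p=L(Z).
\]
H\"older's inequality and \eqref{eq:support} give $L(Z)\le\|Z\|_qL(Z)^{1/p}$,
which means that $\cD\ge0$.

We now choose
\[
Z=\psi_p(X(A)),\qquad R=S^{p-1},\qquad s_0=q-1 .
\]
Then $\|Z\|_q^q=\Tr ZX(A)=\Phi_d(t^0)$. For every Hermitian family $B$ of order
$d$ with $\|B_e\|_p=a_e$, we have
$\Tr ZX(B)\le\|Z\|_q\|X(B)\|_p\le\Phi_d(t^0)$. Hence $A_e$ maximizes
$\Tr Z_eB_e$ on the sphere $\|B_e\|_p=a_e$. By the equality case of H\"older's
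inequality, $Z_e$ is a nonnegative multiple of $A_e^{p-1}$, so $Z_e\ge0$. Finally,
\[
\Phi_d(t^0)=\sum_e\Tr Z_eA_e\le L(Z)^{1/q}\,\Phi(t^0)^{1/p}.
\]
Since $\Phi(t^0)>0$, it follows that
\[
0\le\cD(Z)\le\Phi_d(t^0)-\Phi_d(t^0)^q\,\Phi(t^0)^{1-q}\longrightarrow0 .
\]

In both cases $Z$ and $R$ are bounded in $S_q$, and
\[
Z_\pm^{s_0}=X(A)_\pm,\qquad R^{q-s_0}=S^{p-1}.
\]
Passing to a subsequence, Proposition~\ref{prop:rigidity} yields
\begin{equation}\label{eq:limits}
\Tr_2\bigl[X(A)_\pm(I_N\otimes S^{p-1})\bigr]\to P_\pm,\qquad P_+P_-=0 .
\end{equation}

\emph{Step 4: the blocks are asymptotically proportional.}
By \eqref{eq:limits},
\[
P_+-P_-=\sum_eb_eG_e=\widehat b,\qquad b_e=\lim\Tr A_eS^{p-1}.
\]
Lemma~\ref{lem:interpolation}, applied to $0\le A_e\le S$, gives $b_e\ge a_e^p>0$.

Fix two edges $e,f$, and put
\[
\Delta=\frac{A_e}{b_e}-\frac{A_f}{b_f},\qquad
\Delta'=S^{(p-1)/2}\Delta S^{(p-1)/2},\qquad
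H=S^{(p-1)/2}(\sgn\Delta')S^{(p-1)/2}.
\]
Then $-S^{p-1}\le H\le S^{p-1}$. Along a further subsequence, therefore,
\[
\Tr_2\bigl[X(A)_\pm(I_N\otimes H)\bigr]\to Q_\pm,\qquad -P_\pm\le Q_\pm\le P_\pm .
\]
In particular $Q_\pm$ is supported on the range of $P_\pm$. By \eqref{eq:limits},
these ranges are the positive and negative spectral subspaces of $\widehat b$. It
follows that
\[
Q_+-Q_-=\sum_{g\in E}h_gG_g=\widehat h,\qquad h_g=\lim\Tr A_gH,
\]
commutes with $\sgn\widehat b$ and vanishes on $\ker\widehat b$. By
Lemma~\ref{lem:polar},
\[
\|\Delta'\|_1=\Tr\Delta H\longrightarrow\frac{h_e}{b_e}-\frac{h_f}{b_f}=0 .
\]
Since $-S/b_f\le\Delta\le S/b_e$, Lemma~\ref{lem:interpolation} gives
$\|\Delta\|_p\to0$.

\emph{Step 5: conclusion.}
Keep $f$ fixed and apply Step 4 to each edge $e$ in turn. Along a subsequence,
$\|A_e-b_eA_f/b_f\|_p\to0$ for all $e$. Taking norms gives $a_e=b_ea_f/b_f$, and
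so
\[
\Bigl\|X(A)-\Bigl(\sum_ea_eG_e\Bigr)\otimes\frac{A_f}{a_f}\Bigr\|_p\longrightarrow0 .
\]
Since $\|A_f/a_f\|_p=1$ and $\|X(A)\|_p^p\to\Phi(t^0)$, this proves
\eqref{eq:goal}.
\end{proof}

\section{Proofs of Theorem~\ref{thm:complex} and Corollary~\ref{cor:channel}}
\label{sec:consequences}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Let $J_k\in\M_k$ be the nilpotent shift, and put
\[
T_k(A,B)=I_k\otimes\Gamma\otimes A+J_k\otimes\Gamma'\otimes B .
\]
This matrix is block bidiagonal, so its pattern is a path.
Theorem~\ref{thm:main} compares its norm with that of $T_k(\|A\|_p,\|B\|_p)$.

The cyclic shift differs from $J_k$ by one matrix unit. Replacing $J_k$ by the
cyclic shift therefore changes the norm by at most $\|\Gamma'\|_p\|B\|_p$. The
cyclic shift is unitary, and its eigenvalues are the $k$th roots of unity. Hence
\[
\lim_{k\to\infty}\frac1k\|T_k(A,B)\|_p^p
=\lim_{k\to\infty}\frac1k\sum_{\omega^k=1}\|\Gamma\otimes A+\omega\Gamma'\otimes B\|_p^p
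=\int_\T\|\Gamma\otimes A+z\Gamma'\otimes B\|_p^p\,dz .
\]
The same formula holds for the scalars $\|A\|_p$ and $\|B\|_p$. This proves
\eqref{eq:complex-coeff} in both ranges, and $\Gamma=\Gamma'=1$ gives
\eqref{eq:complex}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:channel}]
Product vectors show that
$\nu_r(\mathcal E\otimes\mathcal F)\ge\nu_r(\mathcal E)\nu_r(\mathcal F)$.

For the converse, let $L(\eta)$ be the matrix whose columns are the images of
$\eta$ under the Kraus operators of $\mathcal F$. Then
$\mathcal F(\eta\eta'^*)=L(\eta)L(\eta')^*$. Write a unit vector as
$\xi=\sum_l\delta_l\otimes\xi_l$, where $(\delta_l)$ is the standard basis of
$\C^k$. We have
\[
(\mathcal E\otimes\mathcal F)(\xi\xi^*)=TT^*,\qquad T=\sum_lK_l\otimes L(\xi_l).
\]
The numbers $a_l=\|L(\xi_l)\|_{2r}$ satisfy $a_l^2\le\nu_r(\mathcal F)\|\xi_l\|^2$.
Pad the $L(\xi_l)$ with zeros to make them square, and apply
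Theorem~\ref{thm:main} with $p=2r$. With $a=(a_l)\in\C^k$, we get
\[
\|TT^*\|_r\le\Bigl\|\sum_la_lK_l\Bigr\|_{2r}^2=\|\mathcal E(aa^*)\|_r
\le\nu_r(\mathcal E)\nu_r(\mathcal F).\qedhere
\]
\end{proof}

\section{Cycles, exponents below one, and random signs}\label{sec:counter}

\begin{proof}[Proof of Proposition~\ref{prop:cycle}]
Choose a cycle of length $2k$, and put $\Gamma_e=0$ off this cycle. For
$\zeta\in\T$, let $\Omega_\zeta\in\M_k$ be the cyclic shift with one entry
multiplied by $\zeta$. Use one coordinate in each block row and column of the
cycle. For any $\zeta,\zeta'\in\T$ and $t>0$, we can then choose the $\Gamma_e$
and unimodular scalars $A_e$ so that, apart from zero rows and columns,
\[
\sum_e\Gamma_e=I_k+t\Omega_\zeta,\qquad \sum_eA_e\Gamma_e=I_k+t\Omega_{\zeta'} .
\]
Since $\zeta$ and $\zeta'$ can be exchanged, either direction of \eqref{eq:main}
would make
\[
\|I_k+t\Omega_\zeta\|_p^p=\sum_{\omega^k=\zeta}|1+t\omega|^p
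\]
independent of $\zeta$. The first Fourier coefficient of this function of $\zeta$
is $k\binom{p/2}{k}t^k+O(t^{k+2})$. It is nonzero for small $t$, because $p/2$ is
not an integer.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:below}]
For $A=\diag(1,0)$ and $B=\diag(0,1)$, the left side of \eqref{eq:complex} is $2$
and the right side is at most $2^{p/2}$. So the reverse of \eqref{eq:complex}
fails.

Next take $A=\diag(1,y)$ with $0<y<1$, and
$B=t\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$. The two eigenvalues
of $|A+zB|^2$ have sum $1+y^2+2t^2$ and product
$y^2-2yt^2\operatorname{Re}z^2+t^4$. The term containing $\operatorname{Re}z^2$
has mean zero. Expanding to first order in $t^2$ gives
\[
\int_\T\|A+zB\|_p^p\,dz=\|A\|_p^p+p\,\frac{1-y^p}{1-y^2}\,t^2+O(t^4).
\]
The right side of \eqref{eq:complex} equals
\[
\|A\|_p^p+\frac{p^2}4\,2^{2/p}\|A\|_p^{p-2}\,t^2+O(t^4).
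\]
If \eqref{eq:complex} held, letting $t\to0$ and then $y\to0$ would give
$2u\ge2^u$ for $u=2/p$. This is false, since $u>2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:signs}]
Take
\[
A_1=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
A_2=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
A_3=\begin{pmatrix}0&t\\t&0\end{pmatrix},\qquad 0<t<1 .
\]
For every choice of signs, the singular values of $\sum_k\varepsilon_kA_k$ are
$\sqrt{1+t^2}\pm1$. The right side of \eqref{eq:signs} equals
$\frac12(2+t)^p+\frac12(2-t)^p+t^p$. Hence the left side minus the right side is
\[
p\,2^{p-3}(3-p)\,t^2-t^p+O(t^{2p}+t^4).
\]
For small $t$, this is positive if $2<p<3$ and negative if $1\le p<2$.
\end{proof}

\begin{rem}\label{rem:unitary}
The bound $p<3$ in Proposition~\ref{prop:signs} is sharp for multiples of
unitaries. Kumar and Meka \cite[Theorem~9]{KM26} proved that
$\Tr f(X+Y)\le\langle f(x+y)\rangle_{X,Y}$ for Hermitian $X,Y$ whenever
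$f\in C^2(\R)$ and $f''$ is convex. If $U$ is a Hermitian unitary, this gives
\[
\E\Tr f(X+\varepsilon aU)\le\E\Tr f(X+\varepsilon aI).
\]
Let $p\ge3$ and $f(x)=|x|^p$, and let $A_k=a_kU_k$ with unitary $U_k\in\M_d$.
Replacing the Hermitian unitaries $\widehat U_k$ by the identity one at a time
proves \eqref{eq:signs} for these $A_k$.
\end{rem}

\end{document}
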